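\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tree{\mathcal{T}}
\def\bi{\mathbf{i}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\title{Leading monomials and toric degenerations of branching algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manon's theorems on valuations and toric degenerations of branching algebras. A factorization of a morphism of reductive groups embeds the branching algebra in the coordinate ring of a product of solvable groups, and the valuations, the multiplication rules and the degenerations can all be read from leading terms. For diagonal and Levi subgroups we deduce finite generation from the formula for the crystal operators. Neither Caldero's multiplication theorem nor the polyhedral descriptions of Littelmann and Berenstein--Zelevinsky are used.
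\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\C$, with maximal torus $T$, opposite maximal unipotent subgroups $U, U^-$, and monoid of dominant weights $\Delta_G$. Under right translation, the algebra of left $U^-$-invariant functions on $G$ contains each irreducible representation once.
\begin{equation}
R_G = \C[U^-\backslash G] = \bigoplus_{\lambda \in \Delta_G} V(\lambda)
\end{equation}
Let $\chi: R_G \to \C$ be evaluation at the identity. It kills every weight space of $V(\lambda)$ except the highest, and we fix highest weight vectors $v_\lambda$ by $\chi(v_\lambda) = 1$. The branching algebra of a morphism $\phi: H \to G$ of connected reductive groups is
\begin{equation}
R(\phi) = R_G^{U_H} = \bigoplus_{(\mu, \lambda) \in \Delta_H \times \Delta_G} \Hom_H(V(\mu), V(\lambda)),
\end{equation}
where an intertwiner $f$ is identified with the vector $f(v_\mu)$.

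In \cite{M1}, Manon attaches a cone of valuations on $R(\phi)$ to each factorization
\begin{equation}\label{chain}
H = K_0 \xrightarrow{\ \phi_1\ } K_1 \xrightarrow{\ \phi_2\ } \cdots \xrightarrow{\ \phi_m\ } K_m = G
\end{equation}
of $\phi$ through connected reductive groups. He completes the resulting degenerations to toric ones when $\phi$ is a diagonal $\delta_n: G \to G^n$ or a Levi inclusion $i_{L,G}: L \to G$. We derive these results from a single substitution,
\begin{equation}\label{Phi}
\Phi(f) = f(z_m u_m \cdots z_1 u_1 z_0), \qquad z_k \in T_k, \quad u_k \in U_k.
\end{equation}
Here $T_k, U_k \subset K_k$ are the maximal torus and maximal unipotent subgroup, and the product is formed in $G$. As a pullback of functions, $\Phi$ is an algebra homomorphism. It is therefore enough to find the leading term of $\Phi$ on a basis, and no product of two basis elements ever has to be computed.

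\subsection{Valuations from a factorization}

For $\vec\lambda = (\lambda_0, \ldots, \lambda_m)$ with $\lambda_k \in \Delta_{K_k}$, put
\[
W(\vec\lambda) = \bigotimes_{k=1}^m \Hom_{K_{k-1}}(V(\lambda_{k-1}), V(\lambda_k)).
\]
By complete reducibility, composition of intertwiners identifies $\bigoplus W(\vec\lambda)$ with $R(\phi)$ as a vector space. The same direct sum has a second multiplication, as the subalgebra
\[
R(\vec\phi) = [R(\phi_1) \otimes \cdots \otimes R(\phi_m)]^{T_1 \times \cdots \times T_{m-1}}
\]
of tensors whose adjacent weights match. We write $f_{\vec\lambda}$ for the component of $f$ in $W(\vec\lambda)$. Let $\Lambda$ be the weight lattice of $K_0 \times \cdots \times K_m$, with $\vec\mu \leq \vec\lambda$ when $\vec\lambda - \vec\mu$ is a sum of positive roots. A linear form $\rho: \Lambda \to \R$ is dominant if it is non-negative on the positive roots, and strictly dominant if it is positive on them.

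\begin{theorem}[Manon]\label{valuations}
The following hold for any factorization \eqref{chain}.
\begin{enumerate}
\item In $R(\phi)$ we have $W(\vec\lambda) W(\vec\eta) \subset \bigoplus_{\vec\mu \leq \vec\lambda + \vec\eta} W(\vec\mu)$, and the component of a product in $W(\vec\lambda + \vec\eta)$ is the product in $R(\vec\phi)$.
\item For dominant $\rho$, the function $\nu_\rho(f) = \max\{\rho(\vec\lambda) \mid f_{\vec\lambda} \neq 0\}$ is a valuation on $R(\phi)$. If $\rho$ is integral and strictly dominant, its associated graded algebra is $R(\vec\phi)$, and this is a flat degeneration of $R(\phi)$.
\item The valuation $\nu_\rho$ depends only on the values of $\rho$ on $\{\vec\lambda \mid W(\vec\lambda) \neq 0\}$. It is unchanged by deleting an intermediate group on which $\rho$ is zero, and by contracting an identity map while adding the two adjacent components of $\rho$.
\end{enumerate}
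\end{theorem}

The branching complex $K_\phi$ of \cite{M1} is glued from the cones of dominant forms by exactly the identifications in (3). So the theorem gives a map from $K_\phi$ to the space of valuations on $R(\phi)$.

\subsection{Toric degenerations from the dual canonical basis}

Let $\alpha_j$, $h_j$, $e_j$ denote the simple roots, simple coroots and raising operators, and let $B(\lambda)$ be the dual canonical basis of $V(\lambda)$. For $b \in B(\lambda)$, let $\varepsilon_j(b)$ be the largest $n$ with $e_j^n b \neq 0$. By a reduced word for a group we mean a reduced word $\bi$ for the longest element of its Weyl group. Such a word gives $b$ a string parameter $a_\bi(b) \in \Z_{\geq 0}^N$, recalled in Section \ref{strings}. For a standard Levi subgroup $L$ with simple roots indexed by $I$, set
\begin{align*}
S_3(\bi) &= \{(\wt b + \beta, \lambda, \beta, a_\bi(b)) \mid b \in B(\lambda),\ \varepsilon_j(b) \leq \beta(h_j) \text{ for all } j\},\\
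S_L(\bi) &= \{(\wt b, \lambda, a_\bi(b)) \mid b \in B(\lambda),\ \varepsilon_j(b) = 0 \text{ for } j \in I\},
\end{align*}
where $\lambda$ and $\beta$ run over the dominant weights. We consider two kinds of data.

\begin{enumerate}
\item[(D)] For $\phi = \delta_n$, take a trivalent tree $\tree$ with leaves $0, \ldots, n$, oriented away from $0$, an ordering of its internal vertices, and a reduced word $\bi_v$ at each internal vertex. Let $S$ be the fiber product of the sets $S_3(\bi_v)$ along $\tree$. At each vertex the first weight belongs to the incoming edge and the other two to the outgoing edges.
\item[(L)] For $\phi = i_{L,G}$, take a chain $L = L_0 \subset \cdots \subset L_m = G$ of standard Levi subgroups, any ordering of its steps, and a reduced word $\bi_k$ for each $L_k$, $k \geq 1$. Let $S$ be the fiber product of the sets $S_{L_{k-1}}(\bi_k)$ along the chain.
\end{enumerate}

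A tree gives a factorization $G \to G^2 \to \cdots \to G^n$: visit the internal vertices, each after its parent, and apply $\delta_2$ to the factor of the incoming edge. A weighting of the edges is then an element of $\Lambda$, with the weight of an edge repeated in all the factors belonging to it. In both cases we write elements of $S$ as pairs $(\vec\lambda, a) \in \Lambda \times \Z^d$, where $a$ is the concatenation of the string parameters in the chosen order. We order $\Lambda \times \Z^d$ by
\begin{equation}\label{order}
(\vec\mu, c) < (\vec\lambda, a) \quad \text{if} \quad \vec\mu < \vec\lambda, \quad \text{or if } \vec\mu = \vec\lambda \text{ and } c <_{\mathrm{lex}} a.
\end{equation}

\begin{theorem}[Manon]\label{toric}
For any data \textup{(D)} or \textup{(L)}, $S$ is the set of lattice points of a rational polyhedral cone, and the following hold.
\begin{enumerate}
\item The dual canonical bases induce a basis $\{b_s\}_{s \in S}$ of $R(\phi)$, with $b_{(\vec\lambda, a)} \in W(\vec\lambda)$ and
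\[
b_s b_{s'} \in b_{s+s'} + \sum_{s'' < s+s'} \C\, b_{s''}.
\]
\item There is an integer valuation on $R(\phi)$ with associated graded algebra $\C[S]$. Its Rees algebra is a finitely generated flat $\C[\tau]$-algebra, graded by $\Delta_H \times \Delta_G$, with fiber $\C[S]$ at $\tau = 0$ and fiber $R(\phi)$ elsewhere.
\item Statement \textup{(2)} also holds for $R(\vec\phi)$, so the toric degeneration completes the degeneration in Theorem \ref{valuations}.
\end{enumerate}
\end{theorem}

In case (D) the grading in (2) is by the weights on the leaves. Because the family is graded, it restricts to the subalgebra attached to any submonoid of weights, for instance to the coordinate ring of a configuration space of flags. The case $m = 1$ of (1) says that $R(\delta_2)$ and $R(i_{L,G})$ inherit the dual canonical basis and its triangular multiplication.

\subsection{Earlier work and remarks}

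The proof in \cite{M1} computes products of factorization diagrams, imports triangularity from Caldero \cite{C} and polyhedrality from Berenstein and Zelevinsky \cite{BZ}, and builds the flat family by lifting relations. The later treatment of the diagonal case in \cite{M2} composes Popov's horospherical contraction \cite{Po} with a string valuation, and again takes its cones from \cite{BZ}. The theorems of \cite{BZ} rest on total positivity and geometric lifting. From the theory of canonical bases we use only the four facts of Kashiwara listed in Section \ref{facts}. Each concerns one representation at a time, and none mentions products or cones. In particular, we do not assume Littelmann's theorem \cite{L} that string parameters fill a polyhedral cone.

The cones $C_3(\bi)$ and $C_L(\bi)$ are presented in \cite{M1} by the inequalities of \cite{BZ}, whose role is to cut out the sets $S_3(\bi)$ and $S_L(\bi)$. Our toric algebras are thus the same as Manon's. We neither need nor reprove these particular inequalities. In the Levi case they are given for words adapted to $L$, while the argument here treats all reduced words alike.

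Several ingredients are borrowed. Kaveh \cite{Kav} showed that string parameters are leading exponents, which is Lemma \ref{single}(1), and deduced Caldero's rule from this. Su \cite[Appendix A]{Su} uses the same leading exponents for triple tensor products. The substitution \eqref{Phi} extends Kaveh's point of view to a chain of groups. Fujita \cite{F} proved that generalized string polytopes are polytopes by combining piecewise linear inequalities with the convexity that comes from a valuation; see also \cite{FN}. We apply his idea to multiplicity spaces, using a formula for powers of a crystal operator of the kind familiar from geometric crystals \cite{BK}. The description of tensor product multiplicity spaces in Proposition \ref{vertex} is classical \cite{PRV}, \cite{Zh}. The passage from leading monomials to a flat family comes from SAGBI theory \cite{CHV}, \cite[Chapter 11]{St}, which was applied to branching algebras of classical groups in \cite{HJLTW}.

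\section{Initial forms and flat families}\label{initial}

This section contains the commutative algebra we need. As in \cite{M1}, a valuation satisfies $\nu(fg) = \nu(f) + \nu(g)$ and $\nu(f+g) \leq \max(\nu(f), \nu(g))$, vanishes on $\C^\times$, and sends $0$ to $-\infty$.

\subsection{Degree valuations}\label{degree}

Let $A$ be a subalgebra of an $\R$-graded domain. For $f \neq 0$, let $\ini(f)$ be the top homogeneous component of $f$ and let $\deg f$ be its degree. Then $\deg$ is a valuation on $A$, and $\gr A$ is the span $\ini(A)$ of the initial forms of elements of $A$. If the degrees are integers, we can form the Rees algebra
\[
\mathcal{R} = \bigoplus_{n \in \Z} \tau^n \{f \in A \mid \deg f \leq n\} \subset A[\tau^{\pm 1}].
\]
It is torsion free over $\C[\tau]$, hence flat, and we have $\mathcal{R}/\tau\mathcal{R} = \ini(A)$ and $\mathcal{R}[\tau^{-1}] = A[\tau^{\pm 1}]$.

\subsection{Piecewise linear monoids}

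\begin{definition}
A function is \emph{piecewise linear} if it is built from integer linear forms by finitely many sums, differences and maxima. A subset of a lattice is \emph{piecewise linear} if it is the set of lattice points satisfying finitely many inequalities $g \geq 0$ with $g$ piecewise linear.
\end{definition}

These functions are closed under minima and composition, and these sets are closed under fiber products along linear maps.

\begin{lemma}\label{gordan}
A piecewise linear submonoid $S$ of a lattice is finitely generated, and is the set of lattice points of a rational polyhedral cone.
\end{lemma}

\begin{proof}
Split into cases according to which term attains each maximum. This writes $S$ as the set of lattice points in a finite union of rational polyhedral cones. By Gordan's lemma the lattice points of each cone form a finitely generated monoid, and all these generators together generate $S$. A lattice point in the cone spanned by $S$ has a positive multiple in $S$. It then lies in $S$, since the defining inequalities are homogeneous.
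\end{proof}

\subsection{Triangular bases}

Give $\Gamma = \Lambda \times \Z^d$ the translation invariant partial order \eqref{order}. Write $y^s = z^{\vec\lambda} t^a \in \C[\Gamma]$ for the monomial with exponent $s = (\vec\lambda, a)$, and call $(\lambda_0, \lambda_m)$ its bidegree.

\begin{proposition}\label{sagbi}
Let $S \subset \Gamma$ be a piecewise linear set with finitely many elements in each bidegree. Suppose a subalgebra $A \subset \C[\Gamma]$ is spanned by bihomogeneous elements
\[
b_s = y^s + (\text{monomials with exponents} < s), \qquad s \in S.
\]
Then $S$ is the monoid of lattice points of a rational polyhedral cone, the $b_s$ form a basis, and $b_s b_{s'} \in b_{s+s'} + \sum_{s'' < s+s'} \C\, b_{s''}$. Moreover, there is a linear form $w: \Gamma \to \Z$ whose grading gives $\ini(A) = \C[S]$ and a finitely generated, bigraded Rees algebra.
\end{proposition}

\begin{proof}
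If $f = \sum c_s b_s$ and $s$ is maximal with $c_s \neq 0$, then $y^s$ has coefficient $c_s$ in $f$. So the $b_s$ are independent. If in addition $f$ equals $y^r$ plus lower monomials, then all these maximal $s$ are $\leq r$, and comparing coefficients of $y^r$ gives $r \in S$ and $c_r = 1$. Taking $f = 1$ and $f = b_s b_{s'}$ shows that $S$ is a monoid and proves the product rule. Lemma \ref{gordan} now applies. Let $s_1, \ldots, s_p$ generate $S$.

Put $w(\vec\lambda, a) = Q'\rho(\vec\lambda) + \sum_k Q^{d-k} a_k$, with $\rho$ integral and strictly dominant. For integers $Q' \gg Q \gg 0$, this form preserves any given finite set of strict inequalities in $\Gamma$. We may thus assume $\ini(b_{s_i}) = y^{s_i}$ for all $i$, which gives $\C[S] \subset \ini(A)$. In each bidegree both sides have the same finite dimension as $A$, so they are equal.

Consequently the degree of a bihomogeneous $f \in A$ can be lowered by subtracting a combination of monomials in the $b_{s_i}$ of the same degree and bidegree as $f$. Only finitely many degrees occur in a given bidegree. By induction, $\tau$ and the elements $\tau^{w(s_i)} b_{s_i}$ generate the Rees algebra.
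\end{proof}

\section{An embedding of the branching algebra}\label{embedding}

In this section the factorization \eqref{chain} is arbitrary. Formula \eqref{Phi} defines a homomorphism from $R(\phi)$ to the domain
\[
P = \C[\Lambda] \otimes \C[U_1 \times \cdots \times U_m].
\]
We find its leading terms and prove Theorem \ref{valuations}.

\subsection{The leading term of a factorization diagram}

For $f \in R(\phi_k) \subset R_{K_k}$, let $\hat f$ be the restriction of the function $f$ to $U_k$. For an intertwiner $f: V(\lambda_{k-1}) \to V(\lambda_k)$ this reads $\hat f(u) = \chi(u f(v_{\lambda_{k-1}}))$. Restriction is multiplicative. It is also injective on each $V(\lambda_k)$, because its kernel is $U_k$-stable and does not contain $v_{\lambda_k}$. Hence the formula
\[
\Phi_0(f_1 \otimes \cdots \otimes f_m) = z^{\vec\lambda}\, \hat f_1(u_1) \cdots \hat f_m(u_m) \qquad \text{on } W(\vec\lambda)
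\]
defines an injective algebra homomorphism $\Phi_0: R(\vec\phi) \to P$.

\begin{lemma}\label{key}
For $f \in W(\vec\lambda)$, the difference $\Phi(f) - \Phi_0(f)$ involves only characters $z^{\vec\mu}$ with $\vec\mu < \vec\lambda$ and $(\mu_0, \mu_m) = (\lambda_0, \lambda_m)$.
\end{lemma}

\begin{proof}
We may take $f = f_m \cdots f_1(v_{\lambda_0})$. Since $f_k$ commutes with $K_0, \ldots, K_{k-1}$, we have
\[
\Phi(f) = \chi(z_m u_m \cdots z_1 u_1 z_0 \cdot f) = \chi\big((z_m u_m f_m) \cdots (z_1 u_1 f_1)\, z_0 v_{\lambda_0}\big).
\]
On $V(\lambda_k)$ write $z_k = \sum_{\mu \leq \lambda_k} z_k^{\mu} p_\mu$, where $p_\mu$ projects onto the $\mu$ weight space. For $k = 0$ and $k = m$ only $\mu = \lambda_k$ contributes. The top projection is $p_{\lambda_k}(v) = \chi(v) v_{\lambda_k}$, so the term which uses it for every $k$ is $\Phi_0(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{valuations}}

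Call $\{\vec\lambda \mid f_{\vec\lambda} \neq 0\}$ the support of $f \in R(\phi)$. Lemma \ref{key} gives the following.
\begin{enumerate}
\item[$(*)$] Every exponent of $z$ in $\Phi(f)$ is $\leq$ some element of the support of $f$. If no element of the support is $> \vec\lambda$, then the $z^{\vec\lambda}$ term of $\Phi(f)$ is $\Phi_0(f_{\vec\lambda})$.
\end{enumerate}
In particular, each maximal element of the support occurs in $\Phi(f)$, and $\Phi$ is injective.

(1) Let $f \in W(\vec\lambda)$ and $g \in W(\vec\eta)$. All exponents of $z$ in $\Phi(fg) = \Phi(f)\Phi(g)$ are $\leq \vec\lambda + \vec\eta$, so the same holds for the support of $fg$. The $z^{\vec\lambda + \vec\eta}$ terms give $\Phi_0((fg)_{\vec\lambda + \vec\eta}) = \Phi_0(f)\Phi_0(g)$. As $\Phi_0$ is an injective homomorphism, $(fg)_{\vec\lambda + \vec\eta}$ is the product in $R(\vec\phi)$.

(2) Grade $P$ by giving $z^{\vec\mu}$ degree $\rho(\vec\mu)$ and functions of the $u_k$ degree $0$. A dominant $\rho$ attains its maximum on the support of $f$ at a maximal element. Thus $(*)$ gives $\nu_\rho(f) = \deg \Phi(f)$, which is a valuation. If $\rho$ is strictly dominant, $\ini(\Phi(f))$ is the sum of the $\Phi_0(f_{\vec\lambda})$ with $\rho(\vec\lambda) = \nu_\rho(f)$. The initial algebra is then $\Phi_0(R(\vec\phi))$, and Section \ref{degree} supplies the flat family.

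(3) The first assertion is clear from the definition of $\nu_\rho$. Deleting $K_k$ replaces the spaces $W(\vec\lambda)$ by their direct sums over $\lambda_k$, and this does not affect $\nu_\rho$ when $\rho$ ignores $\lambda_k$. If $\phi_k$ is an identity, Schur's lemma shows that $W(\vec\lambda)$ vanishes unless $\lambda_{k-1} = \lambda_k$. In that case it is the corresponding summand for the contracted chain, and the components $\rho_{k-1}, \rho_k$ contribute $(\rho_{k-1} + \rho_k)(\lambda_k)$. \qed

\section{String parameters and multiplicity spaces}\label{strings}

Now we work with one group $G$, with simple roots $\alpha_1, \ldots, \alpha_r$, and one reduced word $\bi = (i_1, \ldots, i_N)$. We show that $S_3(\bi)$ and $S_L(\bi)$ record leading exponents of bases of the multiplicity spaces, and that they are piecewise linear.

\subsection{Facts about crystals}\label{facts}

The dual canonical basis $B(\lambda)$ is Kashiwara's upper global basis at $q = 1$, taken for the semisimple part of the Lie algebra and scaled to contain $v_\lambda$. It consists of weight vectors and carries crystal operators $\tilde e_j, \tilde f_j: B(\lambda) \to B(\lambda) \cup \{0\}$. We use the following facts.

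\begin{enumerate}
\item[(B1)] For $b, b' \in B(\lambda)$, we have $\tilde f_j b = b'$ if and only if $\tilde e_j b' = b$, and then $\wt b' = \wt b - \alpha_j$. If $n$ is maximal with $\tilde e_j^n b \neq 0$, then $\tilde f_j^c b \neq 0$ exactly for $0 \leq c \leq n + (\wt b)(h_j)$. See \cite{K1}.
\item[(B2)] This $n$ equals $\varepsilon_j(b)$, and $e_j^n b / n! = \tilde e_j^n b$. See \cite[Lemma 5.1.1]{K2}.
\item[(B3)] Starting from $b_0 = b$, put $a_k = \varepsilon_{i_k}(b_{k-1})$ and $b_k = \tilde e_{i_k}^{a_k} b_{k-1}$. Then $b_N = v_\lambda$. See \cite[Proposition 3.2.3]{K3}.
\end{enumerate}

The string parameter of $b$ is $a_\bi(b) = (a_1, \ldots, a_N)$. It determines $b$, since $b = \tilde f_{i_1}^{a_1} \cdots \tilde f_{i_N}^{a_N} v_\lambda$.

The last fact is a formula for the crystal operators. Let $j_1, j_2, \ldots$ be the periodic sequence $1, \ldots, r, 1, \ldots, r, \ldots$, and let $X$ be the set of finitely supported sequences $x = (x_1, x_2, \ldots)$ of non-negative integers. Define
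\[
\sigma_k(x) = x_k + \sum_{l > k} \alpha_{j_l}(h_{j_k})\, x_l, \qquad E_j(x) = \max_{j_k = j} \sigma_k(x).
\]
Let $F_j: X \to X$ add $1$ to $x_k$, where $k$ is the least index attaining this maximum.

\begin{enumerate}
\item[(B4)] There is a map $\xi: B(\lambda) \to X$ with $\xi(v_\lambda) = 0$ and $\varepsilon_j(b) = E_j(\xi(b))$, such that $\xi(\tilde f_j b) = F_j \xi(b)$ whenever $\tilde f_j b \neq 0$.
\end{enumerate}

Here $\xi$ is the inclusion of $B(\lambda)$ in $B(\infty)$ \cite[Theorem 5]{K1} followed by the Kashiwara embedding \cite{K3}, in the coordinates of \cite[Section 2.4]{NZ}. For $r = 1$ it is simply $b \mapsto (\varepsilon_1(b), 0, \ldots)$.

\subsection{Leading monomials of intertwiners}

Put $u_\bi(t) = \exp(t_N e_{i_N}) \cdots \exp(t_1 e_{i_1}) \in U$.

\begin{lemma}\label{single}
\begin{enumerate}
\item For $b \in B(\lambda)$, the lexicographic leading term of $\chi(u_\bi(t) b)$ is $t^{a_\bi(b)}$.
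\item The kernel of $e_j^{n+1}$ on $V(\lambda)$ is spanned by the $b \in B(\lambda)$ with $\varepsilon_j(b) \leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B2), the top term of $\exp(t_k e_{i_k}) b_{k-1}$ is $t_k^{a_k} b_k$. By (B3), the leading term of $u_\bi(t) b$ is therefore $t^{a_\bi(b)} v_\lambda$, which proves (1). For (2), let $v = \sum c_b b \neq 0$ and let $p$ be the largest $\varepsilon_j(b)$ with $c_b \neq 0$. Then $e_j^{p+1} v = 0$, while $e_j^p v / p! = \sum_{\varepsilon_j(b) = p} c_b\, \tilde e_j^p b$ is non-zero because these basis elements are distinct by (B1).
\end{proof}

\begin{proposition}\label{vertex}
\begin{enumerate}
\item $\Hom_L(V(\mu), V(\lambda))$ has a basis $\{f_a\}$, indexed by the $a$ with $(\mu, \lambda, a) \in S_L(\bi)$, such that $\hat f_a(u_\bi(t))$ has leading term $t^a$.
\item $\Hom_G(V(\mu), V(\lambda) \otimes V(\beta))$ has a basis $\{f_a\}$, indexed by the $a$ with $(\mu, \lambda, \beta, a) \in S_3(\bi)$, such that $\hat f_a(u_\bi(t), 1)$ has leading term $t^a$.
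\end{enumerate}
\end{proposition}

\begin{proof}
The first space consists of the vectors of weight $\mu$ in $V(\lambda)$ killed by $e_j$ for $j \in I$, so (1) follows from Lemma \ref{single}.

The second space consists of the $U$-invariants $f$ of weight $\mu$ in $V(\lambda) \otimes V(\beta)$, which we view as $U$-linear maps $V(\beta)^* \to V(\lambda)$. As a module over the Lie algebra of $U$, $V(\beta)^*$ is generated by its lowest weight vector $\chi$, with defining relations $e_j^{\beta(h_j)+1} \chi = 0$; see \cite[Section 21.4]{Hu}. So $f \mapsto v = (1 \otimes \chi) f$ is an isomorphism onto
\[
\{v \in V(\lambda) \text{ of weight } \mu - \beta \mid e_j^{\beta(h_j)+1} v = 0 \text{ for all } j\}.
\]
Since $\hat f(u, 1) = \chi(uv)$, Lemma \ref{single} gives (2).
\end{proof}

The proof also shows that the first entry of a point of $S_L(\bi)$ or $S_3(\bi)$ is the weight of a highest weight vector, so it is dominant for $L$ or $G$ respectively.

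\subsection{Piecewise linearity}

\begin{lemma}\label{power}
Fix $j$ and $\ell$. For $n \geq 0$ and $x \in X$ supported in $[1, \ell]$, the sequence $F_j^n x$ is supported in $[1, \ell + r]$. Its coordinates, as well as $E_j(x)$, are given by piecewise linear functions of $(n, x)$.
\end{lemma}

\begin{proof}
Let $k_1 < \cdots < k_p$ be the indices $k \leq \ell + r$ with $j_k = j$, so that $k_p > \ell$. On sequences supported in $[1, k_p]$ we have $\sigma_{k_p} \geq 0$, and $\sigma_k = 0$ for $k > k_p$. For such sequences $E_j = \max_s \sigma_{k_s}$, and $F_j$ acts at one of $k_1, \ldots, k_p$. This applies to $x$ and to all its iterates. For $1 < q \leq p$ put
\[
D_q = \max_{s \geq q} \sigma_{k_s} - \max_{s < q} \sigma_{k_s}.
\]
Then $F_j$ acts at an index $\geq k_q$ exactly when $D_q > 0$.

Each application of $F_j$ lowers $D_q$ by $1$. Indeed, acting at $k_s$ raises $\sigma_{k_s}$ by $1$, raises $\sigma_{k_1}, \ldots, \sigma_{k_{s-1}}$ by $2$, and fixes $\sigma_{k_{s+1}}, \ldots, \sigma_{k_p}$. The earlier values were strictly smaller than $\sigma_{k_s}$, so $\sigma_{k_s}$ still attains the maximum. The two terms of $D_q$ therefore rise by $1$ and $2$ if $s \geq q$, and by $0$ and $1$ if $s < q$.

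It follows that $c_q = \min(n, \max(0, D_q(x)))$ of the first $n$ applications take place at indices $\geq k_q$. With $c_1 = n$ and $c_{p+1} = 0$ we get $(F_j^n x)_{k_q} = x_{k_q} + c_q - c_{q+1}$.
\end{proof}

\begin{proposition}\label{pl}
The sets $S_3(\bi)$ and $S_L(\bi)$ are piecewise linear.
\end{proposition}

\begin{proof}
For $a \in \Z_{\geq 0}^N$ and $0 \leq k \leq N$, let $x^{(k)} = F_{i_{k+1}}^{a_{k+1}} \cdots F_{i_N}^{a_N}(0)$. By Lemma \ref{power}, each $E_j(x^{(k)})$ is a piecewise linear function of $a$. We claim that $a$ is the string parameter of an element of $B(\lambda)$ if and only if
\begin{equation}\label{ineq}
E_{i_k}(x^{(k)}) = 0, \qquad a_k \leq \Big(\lambda - \sum_{l > k} a_l \alpha_{i_l}\Big)(h_{i_k}) \qquad (1 \leq k \leq N).
\end{equation}
Put $b_N = v_\lambda$ and $b_{k-1} = \tilde f_{i_k}^{a_k} b_k$. By (B1) and (B3), $a$ is a string parameter exactly when $\varepsilon_{i_k}(b_k) = 0$ and $b_{k-1} \neq 0$ for $k = N, \ldots, 1$. As long as $b_k \neq 0$, (B4) gives $\xi(b_k) = x^{(k)}$, so the first condition is the equation in \eqref{ineq}. Given this, the second is the inequality, by (B1). This proves the claim.

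The element $b = b_0$ has $\wt b = \lambda - \sum a_k \alpha_{i_k}$ and $\varepsilon_j(b) = E_j(x^{(0)})$. Hence the remaining conditions defining $S_3(\bi)$ and $S_L(\bi)$ are piecewise linear as well.
\end{proof}

\section{Toric degenerations for diagonal and Levi subgroups}\label{proof}

We now prove Theorem \ref{toric}, treating (D) and (L) together. Give each step $\phi_k$ its own block $t^{(k)}$ of variables, and list the blocks in the chosen order. In case (L) substitute $u_k = u_{\bi_k}(t^{(k)})$. In case (D), if step $k$ belongs to the vertex $v$, let $u_k$ be $u_{\bi_v}(t^{(k)})$ in the first of the two new factors and $1$ in all other factors. These substitutions turn $\Phi$ and $\Phi_0$ into algebra homomorphisms
\[
\Psi: R(\phi) \to \C[\Gamma], \qquad \Psi_0: R(\vec\phi) \to \C[\Gamma].
\]

Proposition \ref{vertex} provides a basis of intertwiners for each step. In case (D), Schur's lemma forces equal weights on the factors untouched by the step, and there we tensor with identity maps. This does not change $\hat f_a(u_k)$. Composing one basis intertwiner from each step gives a basis $\{b_s\}_{s \in S}$ of $R(\phi)$, with $b_{(\vec\lambda, a)} \in W(\vec\lambda)$.

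Let $s = (\vec\lambda, a)$. By Proposition \ref{vertex}, $\Psi_0(b_s)$ is $z^{\vec\lambda}$ times a polynomial with lexicographic leading term $t^a$. By Lemma \ref{key}, $\Psi(b_s)$ differs from it by terms of the same bidegree with smaller exponents of $z$. Both are thus bihomogeneous of the form
\[
y^s + (\text{monomials with exponents} < s).
\]
The set $S$ is piecewise linear by Proposition \ref{pl}. It is finite in each bidegree, because the multiplicity spaces of $\phi$ are finite dimensional. So Proposition \ref{sagbi} applies to the images of $\Psi$ and $\Psi_0$. Both maps send a basis to a basis of the image, and are therefore injective. The conclusions for $\Psi$ are the assertion about $S$ and parts (1) and (2) of the theorem. The conclusions for $\Psi_0$ give part (3). \qed

\section{Two examples in type $A$}

\begin{example}
Let $G = SL_2(\C)$, so that $R_G = \C[p, q]$, where $(p, q)$ is the first row of a matrix. The algebra $R(\delta_3)$ is generated by $p_1, p_2, p_3$ and the brackets $[ij] = q_i p_j - p_i q_j$, subject to
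\[
p_1 [23] - p_2 [13] + p_3 [12] = 0.
\]
Take the tree which separates the leaves $0, 1$ from $2, 3$. The torus variables belonging to one edge enter $\Psi$ only through their product. Call these products $\zeta_0, \ldots, \zeta_3$ on the leaf edges and $\zeta$ on the middle edge, and let $t, t'$ be the variables at the two vertices. Then $\Psi$ is given by
\begin{align*}
p_1 &\mapsto \zeta_0 \zeta_1, & p_2 &\mapsto \zeta_0 \zeta_2 \zeta, & p_3 &\mapsto \zeta_0 \zeta_3 \zeta,\\
[23] &\mapsto \zeta_2 \zeta_3 t', & [13] &\mapsto \zeta_1 \zeta_3 \zeta t, & [12] &\mapsto \zeta_1 \zeta_2 (\zeta t - \zeta^{-1} t').
\end{align*}
Passing to leading monomials discards the term containing $\zeta^{-1}$, and the relation degenerates to the binomial $p_2 [13] = p_3 [12]$.
\end{example}

\begin{example}
Let $G = SL_3(\C)$ and $\bi = (1, 2, 1)$. In the proof of Proposition \ref{pl} we find $x^{(1)} = (a_3, a_2, 0, \ldots)$, so the condition $E_1(x^{(1)}) = 0$ says $a_3 \leq a_2$. Lemma \ref{power} then gives
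\[
x^{(0)} = (a_1 + a_3 - c,\ a_2,\ c,\ 0, \ldots), \qquad c = \min(a_1, a_2 - a_3),
\]
whence $\varepsilon_1 = a_1$ and $\varepsilon_2 = \max(a_3, a_2 - a_1)$. So $S_3(\bi)$ is described by $a \geq 0$ and
\begin{gather*}
a_3 \leq a_2, \qquad a_3 \leq \lambda(h_1), \qquad a_2 \leq \lambda(h_2) + a_3, \qquad a_1 \leq \lambda(h_1) + a_2 - 2a_3,\\
a_1 \leq \beta(h_1), \qquad a_3 \leq \beta(h_2), \qquad a_2 - a_1 \leq \beta(h_2).
\end{gather*}
The word $\bi$ is not adapted to the Levi subgroup with $I = \{2\}$. Its monoid $S_L(\bi)$ is obtained by replacing the second line with $a_3 = 0$ and $a_2 \leq a_1$.
\end{example}

\end{document}
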